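\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\greedy}{\textbf{greedy}}

\title{The Semi-Oblivious Cup Game: Short Proofs of the Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cup game is played on $n$ cups. In every step an adversary pours in one unit of water, and a player takes up to one unit out of one cup, trying to keep the largest height, or backlog, small. In the semi-oblivious version, the player knows the heights only up to a factor $c>1$. Jasi\'nska, Kuszmaul and Lee proved that the \greedy{} algorithm then has backlog $\Theta(n^{(c-1)/c})$, and that no algorithm, even a randomized one, does asymptotically better against an adaptive adversary.

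We give a simpler proof of this theorem. The upper bound follows from a single potential function. In the lower bound, the adversary waits for a random time and then stops refilling whichever cup the player has just selected. Neither half involves solving a recurrence, and the only estimate needed is Bernoulli's inequality. We also give short proofs of the two companion results: backlog $2^{\Theta(\sqrt{\log n})}$ when the player may flush a cup, and backlog $(c+1)\ln n\pm O(c+1)$ when the error $c$ is additive.
\end{abstract}

\section{Introduction}

The \defn{cup game} models a processor that divides its attention among $n$ buffers, a scheduling question that goes back to Liu~\cite{Liu69}. The buffers are cups, empty at the start. In each step the \defn{adversary} pours one unit of water, split among the cups as it likes, and the \defn{player} takes one unit out of a cup of its choice, or empties that cup if it holds less. In the \defn{cup flushing game} the chosen cup is always emptied. The \defn{backlog} is the supremum of all heights that occur. With exact information, always choosing the fullest cup gives the optimal backlog $\Theta(\log n)$ in both games~\cite{DietzSl87,AdlerBeFr03}.

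Jasi\'nska, Kuszmaul and Lee~\cite{JKL} asked what happens when the information is inexact. In their \defn{semi-oblivious cup game}, a cup of height $x$ is shown to the player as an estimate in $[x,cx]$ chosen by the adversary, where $c>1$ is a constant. The \defn{greedy} algorithm selects a cup with the largest estimate. Their main theorem \cite[Theorems~1 and~2]{JKL} states that \greedy{} has backlog $O(n^{(c-1)/c})$, and that an adaptive adversary can force backlog $\Omega(n^{(c-1)/c})$ against any randomized player, with high probability, in polynomially many steps.

\subsection{Our Results}

Our main contribution is a simpler proof of both halves of this theorem. It occupies Section~\ref{sec:cup} and places the backlog between the explicit bounds
\[
\frac12\Bigl(\frac n2\Bigr)^{(c-1)/c}
\qquad\text{and}\qquad
\frac{c^2}{c-1}\,n^{(c-1)/c}.
\]

The upper bound in~\cite{JKL} passes to a time interval on which water is conserved, derives a two-case recurrence for the average of the $m$ fullest cups, solves it by induction over time and $m$, and estimates the resulting product through the Gamma function. We replace these steps by one potential: the maximum, over all sets $S$ of cups, of the total shifted height of $S$ divided by $|S|^{1/c}$. The maximum is attained by a set containing the cup that \greedy{} has just selected, and such a set gains no water in a step that removes a whole unit.

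The lower bound in~\cite{JKL} discards cups one at a time. To discard a cup, the adversary guesses one that the player will select often, runs a trial, and guesses again if the trial fails. It also needs rules for water that does not fit, and a second product estimate. Our adversary lets the player supply the guess: it takes the cup selected at a random time. In any long sequence of moves, almost every move is repeated many times afterwards, so one draw suffices and there are no trials. The target heights are given in closed form, and the adversary moves to the next target the moment it meets the current one, so the water always fits.

We also reprove the other two results of~\cite{JKL}; neither is needed for the main theorem. For the flushing game (Section~\ref{sec:flush}), we bound how long the fullest cup can stay above a given level, which replaces a potential built from integrals of $e^{\Theta(\log^2x)}$. The matching lower bound treats all players at once and needs no concentration inequality. For additive error (Section~\ref{sec:additive}), the two main arguments work with logarithms in place of powers.

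\subsection{Other Related Work}

The proof in~\cite{JKL} is the only earlier proof of the main theorem that we know of, and we keep several of its ideas. These are the shift of all heights by $c/(c-1)$, the initial filling to height $1/2$, and the shrinking set of cups that share one estimate while a hidden member sinks. For the flushing game we keep its plan of repeatedly raising a random subset of cups by a factor $c$.

Comparing a set of cups with the same set plus the selected cup goes back to the invariants of Dietz and Sleator~\cite{DietzSl87}. Families of such invariants also underlie the analyses of \greedy{} with several processors~\cite{Kuszmaul20,KuszmaulWe21}. Our potential packs one such family into a single number; as a function of the shifted heights, it is the usual norm on weak $\ell^{c/(c-1)}$. A different kind of potential, exponential in the heights, is used for the flushing game in~\cite{BenderFaKu19}.

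Sampling a random position of a sequence and counting the later occurrences of its entry is a device of Alon, Matias and Szegedy~\cite{AlonMaSz99}, who used it to estimate frequency moments. The level-by-level upper bound in Section~\ref{sec:flush} is in the spirit of the layered induction of Azar, Broder, Karlin and Upfal~\cite{AzarBrKa99}. No result from any of these papers is used in our proofs.

\section{Preliminaries}

We use Bernoulli's inequality in the following form.

\begin{fact}\label{fact:bernoulli}
If $x\ge0$ and $0\le\beta\le1$, then $(1+x)^\beta\le1+\beta x$.
\end{fact}
\begin{proof}
The left side is concave in $x$, and the right side is its tangent at $0$.
\end{proof}

A step consists of a \defn{pour} of exactly one unit, a report of the estimates, and a \defn{move} by the player. We measure backlog after the pour; measuring it after the move changes it by at most $1$. We think of the adversary as pouring into one cup at a time, so that it can pass from one part of its strategy to the next in the middle of a pour. Once it has reached its goal, it plays in any legal way.

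The player sees nothing but the estimates. Thus, once its random coins are fixed, each move is a function of the estimates reported so far. (We extend this function arbitrarily to histories that cannot occur.) Our adversaries see the player's moves, but need to know neither its coins nor its algorithm. The upper bounds hold however \greedy{} breaks ties. Throughout, $n\ge2$.

\section{The Greedy Algorithm under Multiplicative Error}

In this section $c>1$ and $\alpha=1-1/c$. All that we use about \greedy{} is that the cup it selects holds at least $1/c$ times as much water as any other cup.

\subsection{The Semi-Oblivious Cup Game}\label{sec:cup}

We begin with the upper bound.

\begin{theorem}\label{thm:upper}
In the semi-oblivious cup game, \greedy{} has backlog at most $\frac{c^2}{c-1}\,n^{\alpha}$.
\end{theorem}

\begin{proof}
Between steps, let $f_i$ be the height of cup $i$, and define
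\[
w_i=f_i+\frac{c}{c-1},\qquad
w(S)=\sum_{i\in S}w_i,\qquad
\Phi=\max_{S\ne\emptyset}\frac{w(S)}{|S|^{1/c}}.
\]
Consider the end of a step in which \greedy{} selected cup $p$. Every other cup $i$ satisfies $f_p+1\ge f_i/c$, which is the same as $w_p\ge w_i/c$. So if $S$ is a set of $k\ge1$ cups not containing $p$, Fact~\ref{fact:bernoulli} gives
\[
w(S\cup\{p\})\ \ge\ \Bigl(1+\frac1{ck}\Bigr)w(S)\ \ge\ \Bigl(\frac{k+1}{k}\Bigr)^{1/c}w(S).
\]
Hence the maximum defining $\Phi$ is attained by a set containing $p$.

If \greedy{} removed a whole unit, this set gained no water during the step, so $\Phi$ did not increase. Otherwise $p$ held less than $1$, so all heights are below $c$ and
\[
\Phi\le\Bigl(c+\frac c{c-1}\Bigr)n^{1-1/c}=\frac{c^2}{c-1}\,n^\alpha.
\]
This bound also holds at the start, so it holds always. After the next pour, cup $i$ has height at most $f_i+1\le w_i\le\Phi$.
\end{proof}

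We turn to the matching lower bound.

\begin{theorem}\label{thm:lower}
For every positive integer $L$, there is an adaptive adversary in the semi-oblivious cup game that, against any randomized player, forces backlog at least $\frac12(n/2)^\alpha$ within $nL$ steps with probability at least $1-n^3/L$.
\end{theorem}

\begin{proof}
Let $h_k=\frac12(n/k)^\alpha$. The adversary first \defn{primes} the cups: reporting true heights, it fills cups up to $h_n=1/2$ until all of them are at that height. The player can remove at most $1/2$ per step, so this takes at most $n$ steps. The adversary calls $n-1$ of the cups \defn{active} and runs phases $k=n-1,\dots,2$.

Phase $k$ starts with $k$ active cups of height $h_{k+1}$. Call an active cup \defn{full} when its height is $h_k$. The adversary secretly draws $s$ uniformly from $\{1,\dots,L\}$ and plays as follows.
\begin{enumerate}
\item Report $h_k$ for every active cup, and the true height for every other cup.
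\item Pour only into active cups that are not full. After the player's $s$th move of the phase, pour nothing more into the cup selected in that move.
\item The moment $k-1$ cups are full, end the phase and keep just these cups active.
\end{enumerate}
While the phase lasts, at least two active cups are not full, so rule~2 can always be followed. When all phases have ended, some cup has height $h_2$, as required.

\medskip\noindent\textbf{The estimates are legal.}
At each report, every earlier move of the phase has been followed by a whole unit poured into the active cups. Together they therefore hold at least $kh_{k+1}$. By Fact~\ref{fact:bernoulli}, $h_{k+1}\ge h_k/(1+\alpha/k)\ge(1-\alpha/k)h_k$. No active cup holds more than $h_k$, so each holds at least
\[
kh_{k+1}-(k-1)h_k\ \ge\ (1-\alpha)h_k\ =\ h_k/c.
\]

\medskip\noindent\textbf{The phases are short.}
Fix the player's coins and the history before the phase. Inactive cups receive no water, so the reports are determined by the player's own moves. Hence there is a sequence of cups $p_1,\dots,p_L$, \emph{not depending on $s$}, that the player follows for as long as the phase lasts.

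Suppose that all $L$ of these moves take place in the phase, and let $R$ be the set of active cups other than $p_s$. After move $s$, every pour goes into $R$. So $R$ loses no water over any later step, and it gains a unit over each step in which $p_s$ is selected again. But $R$ never holds more than $kh_k\le n/2$. Thus $s$ is one of the last $n$ positions at which the cup $p_s$ occurs in the sequence. There are $n$ cups, so at most $n^2$ positions have this property, and $s$ is one of them with probability at most $n^2/L$.

By a union bound, with probability at least $1-n^3/L$ every phase contains fewer than $L$ moves. The whole strategy then takes at most $n+n(L-1)=nL$ steps.
\end{proof}

Taking $L=n^{d+3}$ gives failure probability at most $n^{-d}$ within $n^{d+4}$ steps, for any positive integer $d$. Since Theorem~\ref{thm:lower} applies in particular to \greedy{}, its backlog is $\Theta(n^{(c-1)/c})$ and is asymptotically optimal. This completes the proof of the main theorem.

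\begin{remark}
The proof in~\cite{JKL} yields exponentially small failure probability in $O(n^6)$ steps. To get such a probability here, cut each phase into blocks of $L=2n^2$ moves and apply rule~2 to each block separately, with a fresh $s$. The estimates remain legal, and the player's moves again form a fixed sequence. At least half of the choices of $s$ in each block end the phase, so a phase outlasts $n$ blocks with probability at most $2^{-n}$. The adversary therefore succeeds in $O(n^4)$ steps with probability at least $1-n2^{-n}$.
\end{remark}

\subsection{The Semi-Oblivious Cup Flushing Game}\label{sec:flush}

When the player flushes, high cups lose water much faster than the adversary can supply it. The upper bound applies this observation at one level after another.

\begin{theorem}\label{thm:flushupper}
In the semi-oblivious cup flushing game, \greedy{} has backlog $2^{O(\sqrt{\log n})}$.
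\end{theorem}

\begin{proof}
Let $b=2c$. Call a step \defn{$y$-high} if some cup exceeds height $y$ after the pour, and let $T(y)$ be the supremum of the lengths of runs of consecutive $y$-high steps. Just before a maximal such run, all heights are at most $y$.

A maximal $b$-high run starts with at most $bn$ water, and each of its steps adds $1$ and flushes more than $2$. Hence $T(b)\le bn$.

Now take a maximal $y$-high run, where $y\ge b$, and consider the total water lying above level $y$. It starts at $0$, and at most $T(y)$ is added during the run. In each $by$-high step, \greedy{} flushes a cup of height more than $2y$, which removes more than $y$ of this water. So the run contains at most $T(y)/y$ steps that are $by$-high. Every $by$-high run lies within a maximal $y$-high run, and therefore $T(by)\le T(y)/y$. It follows that
\[
T(b^{j+1})\le \frac{bn}{b^{1+2+\dots+j}}.
\]
For $j=\lceil\sqrt{2\log_b(bn)}\,\rceil$ the right side is less than $1$, so no cup ever exceeds $b^{j+1}$.
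\end{proof}

For the lower bound, we again arrange that the player's moves do not depend on the adversary's secret choice.

\begin{theorem}\label{thm:flushlower}
In the semi-oblivious cup flushing game with $n$ sufficiently large, an adaptive adversary can force backlog $2^{\Omega(\sqrt{\log n})}$ against any randomized player within $O(n)$ steps, with probability at least $1-2^{-\lfloor\sqrt n\rfloor}$.
\end{theorem}

\begin{proof}
For a positive integer $\ell$, put $q=\lceil c^\ell\rceil$, $m=2\ell q$ and $N=(2m)^\ell$. Take the largest $\ell$ with $N\le\sqrt n$. Since $\log N=\Theta(\ell^2)$, we have $\ell=\Theta(\sqrt{\log n})$. We describe an attempt that pours into only $N$ initially empty cups, lasts $O(N)$ steps, and reaches height $c^\ell/2$ with probability at least $1/2$, whatever happened before it. Making $\lfloor\sqrt n\rfloor$ attempts on disjoint sets of cups then proves the theorem.

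Prime the $N$ cups as in Theorem~\ref{thm:lower}, call them active, and run phases $j=1,\dots,\ell$. Phase $j$ starts with $2mu$ active cups of height $c^{j-1}/2$, where $u=(2m)^{\ell-j}$. A flushed cup stops being active. The adversary splits the active cups into $m$ groups of size $2u$ and secretly picks one group uniformly. It fills the active cups of that group up to height $c^j/2$, and the phase ends the moment none of them is below that height. If at least $u$ of them remain, it keeps $u$ as the active cups of the next phase; otherwise the attempt fails. During the phase it reports $c^j/2$ for all active cups, which is legal, and true heights for the rest.

Less than $uq$ water is poured in the phase, so the phase contains at most $uq$ moves. Summed over the phases, this is at most $N$. Fix the player's coins and the history before the phase. As before, the reports are determined by the player's own moves, so it follows a sequence of $uq$ cups that does not depend on the chosen group. At most $q$ groups contain more than $u$ cups of this sequence. The phase thus fails with probability at most $q/m=1/(2\ell)$, and the attempt with probability at most $1/2$.
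\end{proof}

\section{The Greedy Algorithm under Additive Error}\label{sec:additive}

We return to the game without flushing, but a cup of height $x$ now has an estimate in $[x,x+c]$, where $c\ge0$. The next two theorems show that the optimal backlog is $(c+1)\ln n\pm O(c+1)$ and that \greedy{} attains this bound.

\begin{theorem}\label{thm:addupper}
With additive error $c$, \greedy{} has backlog at most $(c+1)(1+\ln n)+1$.
\end{theorem}

\begin{proof}
With $f_i$ the height of cup $i$ between steps, let
\[
\Phi=\max_{S\ne\emptyset}\Bigl(\frac1{|S|}\sum_{i\in S}f_i+(c+1)\ln|S|\Bigr).
\]
At the end of a step in which \greedy{} selected $p$, we have $f_p\ge f_i-(c+1)$ for all $i$. Adjoining $p$ to a set of $k$ other cups thus lowers the first term by at most $(c+1)/(k+1)$. It raises the second by $(c+1)\ln(1+1/k)\ge(c+1)/(k+1)$. So the maximum is attained by a set containing $p$.

If \greedy{} removed a whole unit, $\Phi$ did not increase. Otherwise all heights are below $c+1$, as they are at the start. Hence $\Phi\le(c+1)(1+\ln n)$ always, and no height ever exceeds this bound by more than $1$.
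\end{proof}

To match the coefficient $c+1$, the adversary must end each phase just after a move, when the discarded cup may be a further unit below its estimate.

\begin{theorem}\label{thm:addlower}
Let $q=\lceil c+1\rceil$ and let $L$ be a positive integer. With additive error $c$, an adaptive adversary can force backlog at least $(c+1)\ln(n/2)$ against any randomized player within $nL$ steps, with probability at least $1-qn^2/L$.
\end{theorem}

\begin{proof}
Run the phases of Theorem~\ref{thm:lower} with $h_k=(c+1)\ln(n/k)$. Since $h_n=0$, no priming is needed. We make two changes. First, phase $k$ ends only when at least $k-1$ cups are full \emph{after a move}, and $k-1$ of these stay active. Second, water that rule~2 cannot place goes into the remaining active cup until it too is full, and then into an inactive cup. If an inactive cup receives water, then all $k$ active cups are full, so the phase ends with that step.

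The \defn{room} in a set of active cups is the water needed to make them all full. The total room starts at $k(h_k-h_{k+1})=(c+1)k\ln(1+1/k)\le c+1$. By induction it is at most $c$ after each pour and at most $c+1$ after each move. So the estimate $h_k$ is legal.

Fix the player's coins and the history before the phase. Let $p_1,\dots,p_L$ be the moves it makes if the phase continues and no inactive cup receives water; these do not depend on $s$. Suppose the phase has not ended after $L$ steps, so that these are the actual moves. From move $s$ on, let $r$ be the room, after each move, in the active cups other than $p_s$. Then $0<r\le c+1$. A step changes $r$ to at most $\max(r,1)$, and to exactly $\max(r-1,0)$ if the player selects $p_s$. Thus $\lceil r\rceil$ never increases, and it drops by one whenever $p_s$ is selected again. So $s$ is one of the last $q$ positions at which $p_s$ occurs, which has probability at most $qn/L$.

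By a union bound, with probability at least $1-qn^2/L$ every phase ends within $L$ steps, leaving a cup of height $h_2=(c+1)\ln(n/2)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AdlerBeFr03}
M.~Adler, P.~Berenbrink, T.~Friedetzky, L.~A. Goldberg, P.~Goldberg, and M.~Paterson.
A proportionate fair scheduling rule with good worst-case performance.
In \emph{Proc.\ SPAA}, 2003.

\bibitem{AlonMaSz99}
N.~Alon, Y.~Matias, and M.~Szegedy.
The space complexity of approximating the frequency moments.
\emph{Journal of Computer and System Sciences}, 58(1):137--147, 1999.

\bibitem{AzarBrKa99}
Y.~Azar, A.~Z. Broder, A.~R. Karlin, and E.~Upfal.
Balanced allocations.
\emph{SIAM Journal on Computing}, 29(1):180--200, 1999.

\bibitem{BenderFaKu19}
M.~A. Bender, M.~Farach-Colton, and W.~Kuszmaul.
Achieving optimal backlog in multi-processor cup games.
In \emph{Proc.\ STOC}, 2019. arXiv:1904.02861.

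\bibitem{DietzSl87}
P.~F. Dietz and D.~D. Sleator.
Two algorithms for maintaining order in a list.
In \emph{Proc.\ STOC}, 1987.

\bibitem{JKL}
K.~Jasi\'nska, J.~Kuszmaul, and G.~Lee.
The semi-oblivious cup game: an imperfect information setting.
arXiv:2602.18610, 2026.

\bibitem{Kuszmaul20}
W.~Kuszmaul.
Achieving optimal backlog in the vanilla multi-processor cup game.
In \emph{Proc.\ SODA}, 2020. arXiv:1910.13533.

\bibitem{KuszmaulWe21}
W.~Kuszmaul and A.~Westover.
The variable-processor cup game.
In \emph{Proc.\ ITCS}, 2021. arXiv:2012.00127.

\bibitem{Liu69}
C.~L. Liu.
Scheduling algorithms for multiprocessors in a hard real-time environment.
\emph{JPL Space Programs Summary}, 1969.

\end{thebibliography}

\end{document}
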